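# Subsequence Matching with Left-Convex Gap-Constraints by Graph Trimming

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gap-constraint $(i,j,L)$ on a subsequence embedding of a string $u$ in a document $\mathsf D$ requires the factor of $\mathsf D$ between the images of $i$ and $j$ to lie in the regular language $L$. Amarilli, Manea, Ringleb and Schmid proved that an embedding satisfying a set $\mathcal C$ of such constraints can be found in time $O(|\mathsf D|(|u|+\lVert\mathcal C\rVert))$ if every language is *left-convex*, that is, if $xyz\in L$ and $y\in L$ imply $xy\in L$. We give a simpler proof. Each constraint is unrolled into an acyclic graph, dead ends are deleted until none is left, and each letter of $u$ is sent to its leftmost remaining position. Left-convexity is used once, to check the result. The same procedure yields their bounds for enumerating all embeddings, and one further argument removes a factor $|u|$ from the delay.

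## 1 Introduction

In complex event recognition, a log of events is searched for a pattern whose events occur in a given order, possibly far apart, subject to conditions on what happens between them [6]. A standard model for this is *subsequence matching with gap-constraints*. The log is a string $\mathsf D$, the pattern is a string $u$, and an occurrence is an increasing map $e$ with $\mathsf D[e(i)]=u[i]$ for all $i$. A gap-constraint $(i,j,L)$ asks that the letters strictly between positions $e(i)$ and $e(j)$ spell a word of $L$. Given a set $\mathcal C$ of regular gap-constraints, there are two tasks: (1) find an occurrence that satisfies them, called a *$\mathcal C$-embedding*, and (2) list all of them.

Day, Kosche, Manea and Schmid [3] studied task (1) for constraints between consecutive letters of $u$. Manea, Richardsen and Schmid [13] allowed arbitrary pairs and showed that the problem becomes NP-complete. Amarilli, Manea, Ringleb and Schmid [1] then found a condition on the languages alone that restores tractability.

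**Definition 1.1** ([1]). A language $L$ is *left-convex* if $xyz\in L$ and $y\in L$ imply $xy\in L$, for all strings $x,y,z$. It is *right-convex* if the same premises imply $yz\in L$.

They solve task (1) for left-convex languages in two ways. The first lists the allowed pairs of positions for each constraint and enforces arc consistency, which takes time quadratic in $|\mathsf D|$. The second is their main result and is linear in $|\mathsf D|$. It repairs a tentative mapping by pushing its values to the right, guided by tables of longest and shortest matching factors. Its analysis needs two loop invariants with a case analysis of the repairs, a lemma that recovers language membership from the tables, and dynamic programs that fill the tables [1, Lemmas 4.2–4.6]. We know of no other proof of the linear bound.

### 1.1 Our Contribution

Let $\lVert\mathcal C\rVert$ be the total size of the constraints, and let $T=|\mathsf D|(|u|+\lVert\mathcal C\rVert)$. We reprove the main theorem of [1].

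**Theorem 1.2** ([1, Theorems 1.3 and 4.1]). *For regular left-convex gap-constraints, task (1) can be solved in time $O(T)$.*

The idea is that the first approach of [1] is already linear if the allowed pairs are never listed. They are the endpoints of paths in an acyclic graph of linear size, and deleting dead ends from these graphs enforces arc consistency. This makes the tentative mapping, its repair rules and the tables unnecessary.

The whole proof is in Sections 3 and 4. It also covers length constraints written in binary, and it returns the pointwise least embedding above any given starting mapping, as the algorithm of [1] does.

For task (2), the delay obtained in [1] is $O(|u|\cdot T)$, or $O(T)$ if all languages are also right-convex. Section 5 derives both bounds from one short argument. Appendix A then shows that right-convexity is not needed.

**Theorem 1.3.** *For regular left-convex gap-constraints, task (2) can be solved with preprocessing time and delay $O(T)$.*

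### 1.2 Further Related Work

The ingredients of our proof are known, and what we add to the proof of Theorem 1.2 is their combination. From [1] we take the product of an automaton with the document, including the contraction of $\varepsilon$-cycles, and the observation that left-convex constraints are closed under pointwise minimum. Both are proved again below.

Taking minima after enforcing arc consistency goes back to Gutjahr, Welzl and Woeginger [10] and to Jeavons and Cooper [12]. Gottlob, Koch and Schulz [8] use this method for conjunctive queries over trees. Propagating deletions with counters is the technique of Dowling and Gallier [4] and of Mohr and Henderson [14]; see [9] for its relation to graph trimming. Pesant [15] applies it to an unrolled automaton. There the word is unknown and its endpoints are fixed, whereas here the word is fixed and the endpoints are unknown. Our graph for length constraints uses the block decomposition of sliding windows from [7, 18].

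For enumeration we use binary partition with a second solution, as in Hamacher and Queyranne [11]. The merging of cycles in Appendix A is modelled on algorithms for unique Horn satisfiability [2, 16].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $w[p:q]=w[p]\cdots w[q]$, with $w[p+1:p]=\varepsilon$. Throughout, $m=|u|$ and $n=|\mathsf D|$. We assume $1\le m\le n$, since the other cases are trivial. Running times refer to the usual unit-cost RAM.

We use two textbook facts. A regular expression can be converted in linear time into an equivalent nondeterministic automaton with $\varepsilon$-transitions ($\varepsilon$NFA) of linear size [5]. The strongly connected components of a directed graph can be computed in linear time [17].

### 2.1 Embeddings and Gap-Constraints

A *gap-constraint* is a triple $c=(i,j,L)$ with $1\le i<j\le m$. As in [1], the language is given in one of two ways:

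- by a regular expression or an $\varepsilon$NFA, whose size is denoted by $|c|$;
- by integers $0\le a\le b$, meaning $L=\{w: a\le|w|\le b\}$. Such a *length constraint* is written $(i,j,[a,b])$ and has size $|c|=1$. It is left-convex because $|y|\le|xy|\le|xyz|$.

We put $\lVert\mathcal C\rVert=\sum_{c\in\mathcal C}|c|$. The pairs of positions allowed by $c$ form the relation
$$R_c=\{(p,q)\in[n]^2 : p<q \text{ and } \mathsf D[p+1:q-1]\in L\}.$$
A mapping $e\colon[m]\to[n]$ *satisfies* $c$ if $(e(i),e(j))\in R_c$. It is a *$\mathcal C$-embedding* if it is strictly increasing, has $\mathsf D[e(i)]=u[i]$ for all $i$, and satisfies every $c\in\mathcal C$.

### 2.2 Matching with Candidate Positions

The length constraint $(i,i+1,[0,n])$ says exactly that $e(i)<e(i+1)$. We add these $m-1$ constraints to $\mathcal C$, which at most doubles $T$.

A *box* is a tuple $(P_1,\dots,P_m)$ of subsets of $[n]$. A *solution* of the box is a mapping $e$ that satisfies all constraints and has $e(i)\in P_i$ for all $i$. It is the *least* solution if $e(i)\le f(i)$ for every solution $f$ and every $i$.

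The $\mathcal C$-embeddings are precisely the solutions of the *initial box*, given by $P_i=\{p:\mathsf D[p]=u[i]\}$. To consider only embeddings above a mapping $e_0$, remove from each $P_i$ the positions below $e_0(i)$.

## 3 Gap-Constraints as Acyclic Graphs

We create a vertex $\langle i,p\rangle$ for each $i\in[m]$ and $p\in[n]$, standing for the choice $e(i)=p$. A *gap graph* for $c=(i,j,L)$ is a directed acyclic graph $G_c$ with three kinds of vertices:

- the *entries* $\langle i,p\rangle$, $p\in[n]$, which have no incoming edges in $G_c$;
- the *exits* $\langle j,q\rangle$, $q\in[n]$, which have no outgoing edges in $G_c$;
- *inner* vertices, which belong to no other gap graph.

We require that $G_c$ has a path from $\langle i,p\rangle$ to $\langle j,q\rangle$ if and only if $(p,q)\in R_c$.

**Lemma 3.1.** *A gap graph for $c$ can be built in time $O(n|c|)$.*

*Proof.* Suppose first that $L$ is given by an $\varepsilon$NFA. Contract each strongly connected component of its $\varepsilon$-transitions to one state, which is initial or accepting if one of its members is, and discard $\varepsilon$-loops. This preserves the language and leaves no $\varepsilon$-cycle. Take an inner vertex $(s,t)$ for each state $s$ and each $t\in[n]$, and the edges

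- $\langle i,t\rangle\to(s,t)$ if $s$ is initial;
- $(s,t)\to(s',t)$ if there is an $\varepsilon$-transition from $s$ to $s'$;
- $(s,t)\to(s',t+1)$ if $t<n$ and there is a transition from $s$ to $s'$ reading $\mathsf D[t+1]$;
- $(s,t)\to\langle j,t+1\rangle$ if $t<n$ and $s$ is accepting.

No edge decreases $t$, and there is no $\varepsilon$-cycle, so the graph is acyclic. A path from $\langle i,p\rangle$ to $\langle j,q\rangle$ forces $p<q$, and such paths correspond to the accepting runs on $\mathsf D[p+1:q-1]$.

Now let $c=(i,j,[a,b])$. If $a>n$, no edges are needed. Otherwise we may assume $b\le n$. Cut $[2n+1]$ into consecutive blocks of length $b-a+1$, the last possibly shorter. Take inner vertices $x_t,y_t$ for $t\in[2n+1]$, and the edges

- $x_t\to x_{t+1}$ and $y_{t+1}\to y_t$ if $t$ and $t+1$ lie in the same block;
- $\langle i,p\rangle\to x_{p+a+1}$ and $\langle i,p\rangle\to y_{p+b+1}$ for $p\in[n]$;
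- $x_q\to\langle j,q\rangle$ and $y_q\to\langle j,q\rangle$ for $q\in[n]$.

This graph is acyclic. The interval from $p+a+1$ to $p+b+1$ has the length of a block, so it is a block or consists of a suffix of one block and a prefix of the next. Hence $\langle i,p\rangle$ reaches exactly the exits $\langle j,q\rangle$ with $q$ in this interval. ∎

## 4 Matching in Time Linear in the Data Size

Theorem 1.2 is the following result applied to the initial box.

**Theorem 4.1.** *If all constraints are left-convex, then every box that has a solution has a least one. In time $O(T)$ we can compute it, or report that there is no solution.*

The algorithm does nothing but delete vertices. A deleted vertex disappears from every gap graph that contains it, and this is how the constraints interact. A vertex of $G_c$ is a *dead end of $G_c$* if it is not an exit and has no successor left in $G_c$, or if it is not an entry and has no predecessor left in $G_c$.

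> **Algorithm 1** (input: a box $(P_1,\dots,P_m)$)
>
> 1. Build the gap graphs, and delete every $\langle i,p\rangle$ with $p\notin P_i$.
> 2. While some gap graph has a dead end, delete that vertex.
> 3. Let $Q_i=\{p:\langle i,p\rangle\text{ remains}\}$. If some $Q_i$ is empty, report that there is no solution. Otherwise return the mapping $e(i)=\min Q_i$.

The first lemma holds for arbitrary regular constraints.

**Lemma 4.2.** *The sets $Q_i$ have the following properties.*

*(a) Every solution $f$ has $f(i)\in Q_i$ for all $i$.*

*(b) Let $c=(i,j,L)\in\mathcal C$. For each $p\in Q_i$ there is $q\in Q_j$ with $(p,q)\in R_c$, and for each $q\in Q_j$ there is $p\in Q_i$ with $(p,q)\in R_c$.*

*Proof.* (a) Mark all vertices $\langle i,f(i)\rangle$. For each $c=(i,j,L)$, also mark one path of $G_c$ from $\langle i,f(i)\rangle$ to $\langle j,f(j)\rangle$. Step 1 deletes no marked vertex. The marked vertices of $G_c$ are exactly those on its marked path, so none of them is a dead end while all marked vertices remain. Thus no marked vertex can be the first one deleted.

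(b) Start at $\langle i,p\rangle$ and follow remaining edges of $G_c$ for as long as possible. The walk stops because $G_c$ is acyclic. There are no dead ends, so it stops at a remaining exit $\langle j,q\rangle$. Then $q\in Q_j$ and $(p,q)\in R_c$. For the second statement, walk backwards. ∎

The next lemma is our only use of left-convexity.

**Lemma 4.3.** *Let $c=(i,j,L)$ with $L$ left-convex. If $(p,q'),(p',q)\in R_c$, where $p\le p'$ and $q\le q'$, then $(p,q)\in R_c$.*

*Proof.* We have $p\le p'<q\le q'$. Put $x=\mathsf D[p+1:p']$, $y=\mathsf D[p'+1:q-1]$ and $z=\mathsf D[q:q'-1]$. Then $xyz\in L$ and $y\in L$, so $\mathsf D[p+1:q-1]=xy\in L$. ∎

*Proof of Theorem 4.1.* If some $Q_i$ is empty, there is no solution by Lemma 4.2(a). Otherwise, consider any $c=(i,j,L)\in\mathcal C$. Lemma 4.2(b) gives $(e(i),q'),(p',e(j))\in R_c$ with $q'\in Q_j$ and $p'\in Q_i$. Since $e$ takes minima, $e(i)\le p'$ and $e(j)\le q'$, so $e$ satisfies $c$ by Lemma 4.3. As $Q_i\subseteq P_i$, the mapping $e$ is a solution, and by Lemma 4.2(a) it is the least one.

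Steps 1 and 3 take time $O(T)$ by Lemma 3.1. For Step 2, keep for each $c$ and each vertex of $G_c$ the numbers of its remaining predecessors and successors in $G_c$. Put a vertex on a worklist the first time these counters show it to be a dead end. To delete it, traverse its edges in all gap graphs and decrement the counters of its neighbours. Each vertex is deleted at most once and each edge is traversed at most twice. The time is therefore linear in the total size of the graphs, which is $O(T)$. ∎

## 5 Enumerating the Satisfying Embeddings

In this section all constraints are left-convex. A *second-solution test* receives a box with least solution $e$. It returns a solution different from $e$, or reports that none exists.

**Lemma 5.1.** *Given a second-solution test that runs in time $S\ge T$, the $\mathcal C$-embeddings can be enumerated without repetition, with preprocessing time $O(T)$ and delay $O(S)$.*

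*Proof.* Output the least solution of the initial box, or stop if there is none. Push this box on a stack if it has a second solution.

While the stack is not empty, pop a box $B$, compute its least solution $e$ and another solution $f$, and choose $k$ with $f(k)\ne e(k)$. Let $B'$ and $B''$ arise from $B$ by replacing $P_k$ with $P_k\setminus\{e(k)\}$ and with $\{e(k)\}$, respectively. Output the least solution of $B'$, which exists because $f$ solves $B'$. Then push each of $B'$ and $B''$, in this order, if it has a second solution.

The boxes $B'$ and $B''$ partition the solutions of $B$, and the least solution of $B''$ is $e$. So between iterations the boxes on the stack have disjoint solution sets, and their non-least solutions are exactly the embeddings not yet output. Each iteration takes time $O(S)$ and outputs one of these. ∎

Two tests are immediate.

- For each $k\in[m]$, run Algorithm 1 with $e(k)$ removed from $P_k$. This gives delay $O(mT)$, which is [1, Theorem 5.1].
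- If all languages are also right-convex, the mirror image of the proof of Theorem 4.1 shows that $i\mapsto\max Q_i$ is the greatest solution, and it suffices to compare it with $e$. This gives delay $O(T)$, which is [1, Theorem 5.2].

Theorem 1.3 follows from Lemma 5.1 and the following faster test, proved in Appendix A.

**Lemma 5.2.** *For left-convex constraints there is a second-solution test that runs in time $O(T)$.*

## 6 Conclusions and Future Work

Deleting dead ends enforces arc consistency in time $O(T)$ for arbitrary regular gap-constraints, and left-convexity guarantees that the leftmost remaining positions fit together. The proof uses only the conclusion of Lemma 4.3. It therefore applies whenever each relation $R_c$ is closed under pointwise minimum on the document at hand.

It would be interesting to know for which other classes of languages arc consistency decides the matching problem, since the same running time would follow. Another question is whether the enumeration delay can be made independent of $|\mathsf D|$ after preprocessing time $O(T)$.

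## A Full Details for Section 5

This appendix proves Lemma 5.2. It is needed only for the improved delay in Theorem 1.3.

Run Algorithm 1 on the given box to obtain the sets $Q_i$ and the least solution $e$. Say that a solution $f$ *moves* $i$ if $f(i)>e(i)$. Every solution other than $e$ moves some index.

**Claim A.1.** *Let $c=(i,j,L)\in\mathcal C$. If $p\in Q_i$ and $(p,e(j))\notin R_c$, then every solution $f$ with $f(i)\ge p$ moves $j$. Likewise, if $q\in Q_j$ and $(e(i),q)\notin R_c$, then every solution $f$ with $f(j)\ge q$ moves $i$.*

*Proof.* By Lemma 4.2(b), $(p,q')\in R_c$ for some $q'\ge e(j)$. If $f(j)=e(j)$, then $(f(i),e(j))\in R_c$, and Lemma 4.3 gives $(p,e(j))\in R_c$, a contradiction. The second statement follows in the same way, since both lemmas are symmetric in the two coordinates. ∎

**Groups.** We maintain a partition of $[m]$ into *groups*, initially singletons, such that

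$(\ast)$ every solution moves either all indices of a group or none of them.

A constraint is *internal* if both of its indices lie in one group. Consider the auxiliary instance that has the box $(Q_i\setminus\{e(i)\})_{i\in[m]}$ and only the internal constraints. Apply Steps 1 and 2 of Algorithm 1 to it, on fresh copies of the gap graphs. Let $x(i)$ be the least remaining position for $i$, or $\infty$ if there is none. Call a group *blocked* if $x(i)=\infty$ for one of its indices.

The auxiliary instance splits into independent instances, one per group, and the arguments of Section 4 apply to each. If a solution $f$ moves a group $A$, its restriction to $A$ solves the instance of $A$. We obtain two facts.

1. If a solution $f$ moves $A$, then $x(i)\le f(i)$ for all $i\in A$. In particular, no solution moves a blocked group.
2. If $A$ is not blocked, then $x$ satisfies all constraints internal to $A$.

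**One round.** If all groups are blocked, report that $e$ is the only solution. Otherwise, for each unblocked group $A$, let $x_A$ agree with $x$ on $A$ and with $e$ elsewhere. By fact 2, $x_A$ can violate only constraints with exactly one index in $A$.

If $x_A$ violates none, it is a solution different from $e$, and we return it. Otherwise choose a violated constraint and draw an arrow from $A$ to the group $A'$ of its other index. By fact 1, Claim A.1 and $(\ast)$, every solution that moves $A$ also moves $A'$.

If nothing has been returned, follow the arrows from some unblocked group. One of two things happens.

- We close a cycle. A solution moves all groups on the cycle or none, and we merge them.
- We meet an arrow $A\to A'$ with $A'$ blocked. No solution moves either group, and we merge the two.

In both cases $(\ast)$ is preserved and the number of groups decreases. We update $x$ and start the next round. Hence there are at most $m$ rounds.

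**Running time.** For each $c=(i,j,L)$, search the untrimmed graph $G_c$ once forwards from $\langle i,e(i)\rangle$ and once backwards from $\langle j,e(j)\rangle$. This takes time $O(T)$ in total. Afterwards, whether $(e(i),q)$ or $(p,e(j))$ lies in $R_c$ can be tested in constant time. Apart from updating $x$, a round then takes time $O(m+|\mathcal C|)$. Since $m\le n$, this sums to $O(T)$.

A merge only adds constraints to the auxiliary instance, so all earlier deletions remain valid steps of Algorithm 1. We add the new gap graphs without the vertices already deleted, initialise their counters, and resume Step 2. Each graph is added at most once, so all the trimming takes time $O(T)$. Finally, each $x(i)$ only increases, so these values can be maintained by scanning in total time $O(mn)$. This proves Lemma 5.2. ∎
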